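\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\boldA}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dy}[1]{\langle #1\rangle}

\title[A resolvent proof of weak type estimates]{A resolvent proof of the weak $(1,1)$ estimate for generalized absolute value functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a(t)=|t|t^{n-1}$ and let $1\le p_1,\ldots,p_n<\infty$ satisfy $\sum_l p_l^{-1}=1$. Caspers, Sukochev and Zanin proved that the multiple operator integral $T^{\boldA}_{a^{[n]}}$ is bounded from $\cS_{p_1}\times\ldots\times\cS_{p_n}$ to $\cS_{1,\infty}$, uniformly in $\boldA$, and that $a$ may be replaced by any $C^{n+1}$-function agreeing with it off $[-1,1]$. We give a short, self-contained proof of both statements. A resolvent formula for $a^{[n]}$ shows that the multiple operator integral is the sum of a trace class operator and two triangular truncations of trace class operators.
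\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is an endpoint question in perturbation theory. Let $f:\R\to\mathbb{C}$ have a bounded $n$-th divided difference $f^{[n]}$. Each tuple $\boldA=(A_0,\ldots,A_n)$ of bounded self-adjoint operators on a separable Hilbert space $H$ then gives an $n$-linear map $T^{\boldA}_{f^{[n]}}$ on the Hilbert--Schmidt class, called a multiple operator integral. Caspers, Sukochev and Zanin \cite{CSZ} asked the following.

\vspace{0.3cm}

\noindent{\bf Problem 1.} Suppose that $\sum_{l=1}^n p_l^{-1}=1$. When does $T^{\boldA}_{f^{[n]}}$ send $\cS_{p_1}\times\ldots\times\cS_{p_n}$ boundedly into the weak trace class $\cS_{1,\infty}$?

\vspace{0.3cm}

For $n=1$ this holds for the absolute value \cite{CPSZ-JOT}, and in fact for every Lipschitz function \cite{CPSZ-AJM}. Tian \cite{Tian} has recently obtained the weak type bound for linear Schur multipliers of H\"ormander--Mikhlin type. The target cannot be improved to $\cS_1$, by \cite{Davies} for $n=1$ and \cite{CLPST} for $n=2$. Away from the endpoint, when $\sum_l p_l^{-1}=p^{-1}<1$, Potapov, Skripka and Sukochev \cite{PSS} proved boundedness into $\cS_p$ for all $f\in C^n(\R)$ with $f^{(n)}$ bounded. Caspers and Reimann \cite{CR} gave a second proof of that theorem.

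At the endpoint and for general $n$, the main result of \cite{CSZ} is the theorem below. Our purpose is to prove it more simply.

\begin{thm}[Caspers--Sukochev--Zanin]\label{Thm=Main}
Let $n\ge1$ and $1\le p_1,\ldots,p_n<\infty$ with $\sum_{l=1}^n p_l^{-1}=1$. Put $a(t)=|t|t^{n-1}$. Suppose that either $f=a$, or $f\in C^{n+1}(\R)$ and $f=a$ on $\R\setminus[-1,1]$. Then there is a constant $D=D(f,p_1,\ldots,p_n)$ such that
\[
\Vert T^{\boldA}_{f^{[n]}}:\cS_{p_1}\times\ldots\times\cS_{p_n}\to\cS_{1,\infty}\Vert\le D
\]
for all $(n+1)$-tuples $\boldA$ of bounded self-adjoint operators.
\end{thm}

The proof in \cite{CSZ}, which is the only earlier one we know for $n\ge2$, first reduces to a single operator with trivial kernel. It then separates $2^{n+1}$ sign patterns and runs an induction over lower order functions and merged exponents. This yields a reduction theorem for general $f$, and it takes as input the estimates of \cite{PSS}, \cite{CPSZ-AJM} and \cite{CPSZ-JOT}.

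We use none of these steps or results. Our starting point is the identity
\begin{equation}\label{Eqn=Intro}
a^{[n]}(t_0,\ldots,t_n)=\frac2\pi\sum_{j=0}^n\int_0^\infty
\prod_{k<j}\frac1{1+ist_k}\cdot\frac{t_j}{1+s^2t_j^2}\cdot\prod_{k>j}\frac1{1-ist_k}\,ds.
\end{equation}
In the $j$-th term we rescale $s$ by the dyadic size of $t_j$. The middle factor becomes a weight with a fixed integrable majorant. Every other factor becomes a function of the pair $(t_j,t_k)$ which, up to an error bounded on $\cS_1$, acts as a triangular truncation. The terms with $0<j<n$ are then of trace class by H\"older's inequality. In each of the two remaining terms just one truncation acts on $\cS_1$. It does not depend on the integration variable and can be taken outside the integral, so we never integrate in the quasi-normed space $\cS_{1,\infty}$. Stopping the integral \eqref{Eqn=Intro} at $s=1$ replaces $a$ by a smooth function, and this gives the second case of the theorem.

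Several ingredients have a history. The resolvent representation behind \eqref{Eqn=Intro} is the scalar form of the formula for Calder\'on commutators of Coifman, McIntosh and Meyer \cite{CMM}. For $n=1$, reduction to triangular truncation is the method of \cite{Davies} and \cite{CPSZ-JOT}. Nested double operator integrals are used in \cite{PSS}, \cite{CSZ} and \cite{CR}. What we add is the observation that the rescaled form of \eqref{Eqn=Intro} leads directly to triangular truncation at every order. The classical bounds for the truncation are proved below as well.

\vspace{0.3cm}

\noindent{\it Structure.} Section \ref{Sect=Prelim} contains only standard material. The new argument consists of the two lemmas of Section \ref{Sect=Formula} and the decomposition in Section \ref{Sect=Main}. Theorem \ref{Thm=Main} is deduced in Section \ref{Sect=Consequences}.

\section{Preliminaries}\label{Sect=Prelim}

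We fix $n$ and $p_1,\ldots,p_n$ as in Theorem \ref{Thm=Main}. The letter $C$ denotes constants that depend only on these numbers.

\subsection{Schatten spaces and triangular truncation}
Let $\mu_0(x)\ge\mu_1(x)\ge\ldots$ be the singular values of a compact operator $x$, and let $\nu(\lambda,x)$ be the number of them that exceed $\lambda$. The norm $\Vert x\Vert_p$ of $\cS_p$ is the $\ell_p$-norm of this sequence, and $\Vert\cdot\Vert_\infty$ is the operator norm. The space $\cS_{1,\infty}$ is defined by the quasi-norm
\[
\Vert x\Vert_{1,\infty}=\sup_{k\ge0}\,(k+1)\mu_k(x)=\sup_{\lambda>0}\lambda\,\nu(\lambda,x)\le\Vert x\Vert_1.
\]
We have $\nu(2\lambda,x+y)\le\nu(\lambda,x)+\nu(\lambda,y)$, and so $\Vert x+y\Vert_{1,\infty}\le2\Vert x\Vert_{1,\infty}+2\Vert y\Vert_{1,\infty}$.

The next result, and the use of determinants to prove it, go back to Macaev and Gohberg--Krein; see \cite{GK}. The passage to a positive $2\times2$ matrix is a standard device, used for the same purpose in \cite{Tian}.

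\begin{prop}\label{Prop=Triangular}
Let $(P_k)_{k=1}^N$ and $(Q_k)_{k=1}^N$ each be a family of mutually orthogonal projections with sum $1$, and put $\Delta(x)=\sum_{k>l}P_kxQ_l$. Then
\[
\Vert\Delta(x)\Vert_{1,\infty}\le3\Vert x\Vert_1,\qquad
\Vert\Delta(x)\Vert_p\le c_p\Vert x\Vert_p\quad(1<p<\infty),
\]
where $c_p$ depends only on $p$.
\end{prop}

\begin{proof}
By density we may take $x$ of finite rank. On $H\oplus H$ put $R_{2k-1}=P_k\oplus0$, $R_{2k}=0\oplus Q_k$ and
\[
X=\begin{pmatrix}|x^*|&x\\x^*&|x|\end{pmatrix}\ge0,\qquad
Z=\sum_{k>l}R_kXR_l+\frac12\sum_kR_kXR_k.
\]
The upper right corner of $Z$ is $\Delta(x)$. We take determinants on the finite dimensional space $\sum_kR_k(\operatorname{ran}X)$, which supports $X$ and $Z$. Since $Z+Z^*=X\ge0$, we have $1+\lambda^2Z^*Z\le(1+\lambda Z)^*(1+\lambda Z)$ for $\lambda>0$. As $Z$ is block triangular,
\[
\prod_j\big(1+\lambda^2\mu_j(Z)^2\big)\le|\det(1+\lambda Z)|^2
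=\prod_k\det\Big(1+\frac\lambda2R_kXR_k\Big)^2\le e^{\lambda\Tr X}=e^{2\lambda\Vert x\Vert_1}.
\]
If $\mu_m(Z)>0$ and $\lambda=1/\mu_m(Z)$, the left side is at least $2^{m+1}$. Hence $(m+1)\mu_m(Z)\le\frac2{\log2}\Vert x\Vert_1$, which gives the first estimate.

The second is Marcinkiewicz interpolation. Note that $\Delta$ is an orthogonal projection on $\cS_2$. Splitting the singular value decomposition of $x$ at height $\lambda$, we get
\[
\nu(2\lambda,\Delta(x))\le\frac3\lambda\sum_{\mu_k(x)>\lambda}\mu_k(x)+\frac1{\lambda^2}\sum_{\mu_k(x)\le\lambda}\mu_k(x)^2.
\]
For $1<p<2$, integration against $p\lambda^{p-1}d\lambda$ gives $2^{-p}\Vert\Delta(x)\Vert_p^p\le(\frac{3p}{p-1}+\frac p{2-p})\Vert x\Vert_p^p$. The case $p>2$ follows by duality.
\end{proof}

\subsection{Multiple operator integrals}
We use the definition of \cite{CLS}, as does \cite{CSZ}. It assigns to a bounded Borel function $\phi$ on $\R^{n+1}$ an $n$-linear map $T^{\boldA}_\phi:\cS_2\times\ldots\times\cS_2\to\cS_2$. The assignment is linear and weak-$*$ continuous in $\phi$, and
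\[
T^{\boldA}_{\phi_0\otimes\ldots\otimes\phi_n}(x_1,\ldots,x_n)=\phi_0(A_0)x_1\phi_1(A_1)\cdots x_n\phi_n(A_n).
\]
We need the continuity only in this form: if $\phi_N\to\phi$ boundedly and pointwise, then $T^{\boldA}_{\phi_N}(x_1,\ldots,x_n)\to T^{\boldA}_\phi(x_1,\ldots,x_n)$ weakly in $\cS_2$.

The bound in Theorem \ref{Thm=Main} means that, for $\phi=f^{[n]}$,
\begin{equation}\label{Eqn=Goal}
\Vert T^{\boldA}_\phi(x_1,\ldots,x_n)\Vert_{1,\infty}\le D
\qquad\text{whenever }x_l\in\cS_2\cap\cS_{p_l},\ \Vert x_l\Vert_{p_l}\le1.
\end{equation}
From now on $x_1,\ldots,x_n$ always denote such operators. If every $A_k$ has finite spectrum, and $E_k(t)$ is the projection onto $\ker(A_k-t)$, the definition gives the finite sum
\begin{equation}\label{Eqn=Finite}
T^{\boldA}_\phi(x_1,\ldots,x_n)=\sum_{t_0,\ldots,t_n}\phi(t_0,\ldots,t_n)E_0(t_0)x_1E_1(t_1)\cdots x_nE_n(t_n).
\end{equation}

\subsection{Reduction to finite spectra}

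\begin{lem}\label{Lem=Finite}
Let $\phi$ be bounded on $\R^{n+1}$ and continuous off the origin. If \eqref{Eqn=Goal} holds for all $\boldA$ with finite spectra, then it holds for all $\boldA$.
\end{lem}

\begin{proof}
Put $\kappa_N(t)=\lfloor Nt\rfloor/N$ and $\phi_N(t_0,\ldots,t_n)=\phi(\kappa_N(t_0),\ldots,\kappa_N(t_n))$. Then $\phi_N\to\phi$ boundedly at every point, including the origin. Thus
\[
z_N:=T^{\boldA}_{\phi_N}(x_1,\ldots,x_n)=T_\phi^{(\kappa_N(A_0),\ldots,\kappa_N(A_n))}(x_1,\ldots,x_n)
\]
converges weakly in $\cS_2$ to $z=T^{\boldA}_\phi(x_1,\ldots,x_n)$, and $\Vert z_N\Vert_{1,\infty}\le D$ by hypothesis. For a finite rank projection $P$ we have $Pz_NP\to PzP$ in norm, so $\mu_k(PzP)\le D/(k+1)$. Finally $PzP\to z$ in norm as $P\uparrow1$, because $z$ is compact.
\end{proof}

\subsection{Divided differences}
At distinct points,
\begin{equation}\label{Eqn=DivDiff}
f^{[n]}(t_0,\ldots,t_n)=\sum_{j=0}^nf(t_j)\prod_{k\ne j}(t_j-t_k)^{-1}.
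\end{equation}
For $f\in C^{n-1}(\R)\cap C^n(\R\setminus\{0\})$ this extends continuously to $\R^{n+1}\setminus\{0\}$. Following \cite{CSZ} we put $f^{[n]}(0)=0$. This choice is immaterial: another value would add to \eqref{Eqn=Finite} a multiple of $E_0(0)x_1\cdots x_nE_n(0)$, whose trace norm is at most $1$. For $g\in C^n(\R)$ we have the Hermite--Genocchi formula
\begin{equation}\label{Eqn=HG}
g^{[n]}(t)=\int_\Sigma g^{(n)}(\theta_0t_0+\ldots+\theta_nt_n)\,d\theta,\qquad t\in\R^{n+1}\setminus\{0\},
\end{equation}
where $d\theta$ is the uniform measure of mass $1/n!$ on the simplex $\Sigma=\{\theta_k\ge0,\ \sum_k\theta_k=1\}$. The following consequence is well known; see \cite{ACDS}.

\begin{prop}\label{Prop=Smooth}
Let $g\in C^{n+1}(\R)$ with $g^{(n)},g^{(n+1)}\in L_2(\R)$, and let $\boldA$ have finite spectra. Then $\Vert T^{\boldA}_{g^{[n]}}(x_1,\ldots,x_n)\Vert_1$ is bounded by a constant depending only on $g$ and $n$.
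\end{prop}

\begin{proof}
By Plancherel's theorem and Cauchy--Schwarz, $g^{(n)}(t)=\int_\R\gamma(\xi)e^{i\xi t}d\xi$ with $\gamma\in L_1(\R)$. By \eqref{Eqn=HG}, and apart from the immaterial term at the origin, the operator in question is
\[
\int_\R\int_\Sigma\gamma(\xi)\,e^{i\xi\theta_0A_0}x_1e^{i\xi\theta_1A_1}\cdots x_ne^{i\xi\theta_nA_n}\,d\theta\,d\xi.
\]
H\"older's inequality bounds its trace norm by $\Vert\gamma\Vert_{L_1}/n!$.
\end{proof}

\section{A product formula for divided differences}\label{Sect=Formula}

Put $r(t)=(1-it)^{-1}$. For $t\ne0$ let $\dy{t}$ be the integer power of $2$ with $\dy{t}\le|t|<2\dy{t}$, and put $\dy{0}=0$.

\subsection{A family of double operator integrals}
For $u>0$ define
\[
m_u(t,t')=\begin{cases}r(ut'/\dy{t}),&t\ne0,\\0,&t=0,\end{cases}
\qquad
\delta(t,t')=\begin{cases}1,&\dy{t}>\dy{t'},\\0,&\dy{t}\le\dy{t'}.\end{cases}
\]
For self-adjoint $A,B$ with finite spectra write $M_u^{A,B}=T^{(A,B)}_{m_u}$ and $\Delta^{A,B}=T^{(A,B)}_\delta$. Grouping eigenvalues by the value of $\dy{\cdot}$ shows that $\Delta^{A,B}$ is a truncation as in Proposition \ref{Prop=Triangular}.

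\begin{lem}\label{Lem=Compare}
Put $\Lambda(u)=5+|\log_2u|$. For $1\le p<\infty$,
\[
\Vert M_u^{A,B}-\Delta^{A,B}:\cS_p\to\cS_p\Vert\le\Lambda(u).
\]
In particular $\Vert M_u^{A,B}:\cS_p\to\cS_p\Vert\le c_p+\Lambda(u)$ for $1<p<\infty$.
\end{lem}

\begin{proof}
The symbols $m_u$ and $\delta$ agree when $tt'=0$. Otherwise $\dy{t'}=2^l\dy{t}$ for some $l\in\mathbb{Z}$, and $m_u(t,t')-\delta(t,t')$ equals
\[
g_l(t'):=\begin{cases}r(2^lut'/\dy{t'}),&l\ge0,\\ r(2^lut'/\dy{t'})-1,&l<0.\end{cases}
\]
Put $g_l(0)=0$. For $k\in\mathbb{Z}$ let $P_k$ and $Q_k$ be the spectral projections of $A$ and $B$ for the set $\{t:\dy{t}=2^k\}$. Then
\[
M_u^{A,B}(x)-\Delta^{A,B}(x)=\sum_{l\in\mathbb{Z}}\Big(\sum_kP_kxQ_{k+l}\Big)g_l(B).
\]
The inner sum is the mean of $(\sum_kz^kP_k)\,x\,(\sum_kz^{-k}Q_{k+l})$ over $|z|=1$, so its $\cS_p$-norm is at most $\Vert x\Vert_p$. Since $|r(v)|\le\min(1,|v|^{-1})$ and $|r(v)-1|\le\min(1,|v|)$ for real $v$,
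\[
\sum_{l\in\mathbb{Z}}\sup|g_l|\le\sum_{l\ge0}\min(1,2^{-l}u^{-1})+\sum_{l<0}\min(1,2^{l+1}u).
\]
One of these two sums is at most $2$ and the other is at most $3+|\log_2u|$.
\end{proof}

\subsection{The product formula}
We treat $a$ together with its smooth approximations. For $0<L\le\infty$ put
\begin{equation}\label{Eqn=aL}
a_L(t)=\frac2\pi\int_0^L\im\big(t^nr(st)\big)\frac{ds}s=\frac2\pi\int_0^L\frac{t^{n+1}}{1+s^2t^2}\,ds.
\end{equation}
Thus $a_\infty=a$, and $a_L(t)=\frac2\pi t^n\arctan(Lt)$ for finite $L$.

\begin{lem}\label{Lem=Formula}
For each $0<L\le\infty$ there is a real Borel function $(u,t)\mapsto w_u(t)$ with $|w_u(t)|\le2/(1+u^2)$ such that, everywhere on $\R^{n+1}$,
\begin{equation}\label{Eqn=Formula}
a_L^{[n]}(t_0,\ldots,t_n)=\sum_{j=0}^n\int_0^\infty
\prod_{k<j}\overline{m_u(t_j,t_k)}\cdot w_u(t_j)\cdot\prod_{k>j}m_u(t_j,t_k)\,du.
\end{equation}
\end{lem}

\begin{proof}
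Fix $s>0$. Iterating the identity $r(st)-r(st')=is(t-t')r(st)r(st')$ shows that the $n$-th divided difference of $t\mapsto r(st)$ is $(is)^n\prod_{k=0}^nr(st_k)$. The function $t^nr(st)$ differs from $(is)^{-n}r(st)$ by a polynomial of degree $n-1$, so its $n$-th divided difference is $\prod_{k=0}^nr(st_k)$. By \eqref{Eqn=DivDiff} and \eqref{Eqn=aL}, at distinct points,
\begin{equation}\label{Eqn=Resolvent}
a_L^{[n]}(t_0,\ldots,t_n)=\frac2\pi\int_0^L\frac1s\im\prod_{k=0}^nr(st_k)\,ds.
\end{equation}
Telescoping the difference between the product and its complex conjugate gives
\begin{equation}\label{Eqn=Telescope}
\frac1s\im\prod_{k=0}^nr(st_k)=\sum_{j=0}^n\ \prod_{k<j}\overline{r(st_k)}\cdot\frac{t_j}{1+s^2t_j^2}\cdot\prod_{k>j}r(st_k).
\end{equation}
In modulus, the right side is at most $\sum_j|t_j|$ and the left side is at most $s^{-2}/\max_k|t_k|$. By dominated convergence the integral in \eqref{Eqn=Resolvent} is continuous off the origin. So \eqref{Eqn=Resolvent} holds off the origin, and at the origin both sides vanish.

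Insert \eqref{Eqn=Telescope} in \eqref{Eqn=Resolvent}. The $j$-th term is zero if $t_j=0$, and otherwise we substitute $s=u/\dy{t_j}$ in it. This gives \eqref{Eqn=Formula}, with
\[
w_u(t)=\frac2\pi\,\frac{t/\dy{t}}{1+u^2(t/\dy{t})^2}\quad\text{if }t\ne0\text{ and }u<L\dy{t},
\]
and $w_u(t)=0$ otherwise. The bound on $w_u$ follows from $1\le|t|/\dy{t}<2$.
\end{proof}

\section{Main result}\label{Sect=Main}

We now read \eqref{Eqn=Formula} as an identity between operators.

\begin{thm}\label{Thm=Decomposition}
Let $0<L\le\infty$, let $\boldA$ have finite spectra and let $x_1,\ldots,x_n$ be as in \eqref{Eqn=Goal}. There are operators $y,y',y''$ of trace norm at most $C$ such that
\[
T^{\boldA}_{a_L^{[n]}}(x_1,\ldots,x_n)=\Delta^{A_0,A_n}(y)+\Delta^{A_n,A_0}(y')^*+y''.
\]
Consequently $\Vert T^{\boldA}_{a_L^{[n]}}(x_1,\ldots,x_n)\Vert_{1,\infty}\le C$.
\end{thm}

\begin{proof}
For $u>0$ and $0\le j,k\le n$ define $Y_{j,k}=Y_{j,k}(u)$ by moving outwards from $j$:
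\[
Y_{j,j}=1,\qquad
Y_{j,k}=\begin{cases}M_u^{A_j,A_k}(Y_{j,k-1}\,x_k),&k>j,\\[2pt]
M_u^{A_j,A_k}(Y_{j,k+1}\,x_{k+1}^*),&k<j.\end{cases}
\]
Each step inserts a factor $m_u(t_j,t_k)$ in the spectral sum, so
\[
\begin{split}
Y_{j,0}^*&=\sum_{t_0,\ldots,t_j}\ \prod_{k<j}\overline{m_u(t_j,t_k)}\;E_0(t_0)x_1E_1(t_1)\cdots x_jE_j(t_j),\\
Y_{j,n}&=\sum_{t_j,\ldots,t_n}\ \prod_{k>j}m_u(t_j,t_k)\;E_j(t_j)x_{j+1}E_{j+1}(t_{j+1})\cdots x_nE_n(t_n).
\end{split}
\]
By \eqref{Eqn=Finite} and Lemma \ref{Lem=Formula},
\[
T^{\boldA}_{a_L^{[n]}}(x_1,\ldots,x_n)=\sum_{j=0}^nI_j,\qquad
I_j=\int_0^\infty Y_{j,0}^*\,w_u(A_j)\,Y_{j,n}\,du.
\]
All integrands in this proof are finite sums of fixed trace class operators with integrable scalar coefficients.

Define exponents $q_{j,k}$ by $q_{j,k}^{-1}=\sum_{\min(j,k)<l\le\max(j,k)}p_l^{-1}$. Then $q_{j,j}=\infty$, and $1<q_{j,k}<\infty$ when $0<|j-k|<n$. Applying H\"older's inequality and Lemma \ref{Lem=Compare} at each step, we obtain
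\begin{equation}\label{Eqn=Y}
\Vert Y_{j,k}\Vert_{q_{j,k}}\le C\Lambda(u)^{|j-k|},\qquad|j-k|<n.
\end{equation}

Let $0<j<n$. Since $q_{j,0}^{-1}+q_{j,n}^{-1}=1$, it follows from \eqref{Eqn=Y} that
\[
\Vert I_j\Vert_1\le C\int_0^\infty\frac{\Lambda(u)^n}{1+u^2}\,du\le C.
\]

Let $j=0$, and put $y_u=w_u(A_0)Y_{0,n-1}x_n$. By \eqref{Eqn=Y} we have $\Vert y_u\Vert_1\le C\Lambda(u)^{n-1}/(1+u^2)$. Left multiplication by $w_u(A_0)$ commutes with $M_u^{A_0,A_n}$, so
\[
I_0=\int_0^\infty M_u^{A_0,A_n}(y_u)\,du
=\Delta^{A_0,A_n}\Big(\int_0^\infty y_u\,du\Big)+\int_0^\infty\big(M_u^{A_0,A_n}-\Delta^{A_0,A_n}\big)(y_u)\,du.
\]
The operator $y=\int_0^\infty y_u\,du$ has trace norm at most $C$. So does the last integral, by Lemma \ref{Lem=Compare} with $p=1$.

Finally, $I_n^*=\int_0^\infty M_u^{A_n,A_0}(y_u')\,du$ with $y_u'=w_u(A_n)Y_{n,1}x_1^*$. It splits in the same way, with $y'=\int_0^\infty y_u'\,du$. Collecting the remaining terms in $y''$ gives the decomposition. The last assertion follows from Proposition \ref{Prop=Triangular} and the quasi-triangle inequality.
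\end{proof}

\section{Consequences of Theorem \ref{Thm=Decomposition}: the weak $(1,1)$ estimates}\label{Sect=Consequences}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
In both cases $f^{[n]}$ is continuous off the origin. It is bounded, by \eqref{Eqn=Formula} in the first case and by \eqref{Eqn=HG} in the second. By Lemma \ref{Lem=Finite} we may therefore assume that $\boldA$ has finite spectra. For $f=a$ the result is then Theorem \ref{Thm=Decomposition} with $L=\infty$.

Now let $f\in C^{n+1}(\R)$ agree with $a$ off $[-1,1]$, and put $g=f-a_1\in C^{n+1}(\R)$. For $|t|>1$,
\[
g(t)=\frac2\pi\,t^n\arctan\frac1t=\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,t^{n-1-2k}.
\]
Differentiating $n$ times removes all non-negative powers. Hence $g^{(n)}$ and $g^{(n+1)}$ are $O(|t|^{-n-1})$ at infinity and belong to $L_2(\R)$. Write $f^{[n]}=a_1^{[n]}+g^{[n]}$. Theorem \ref{Thm=Decomposition} with $L=1$ applies to the first summand and Proposition \ref{Prop=Smooth} to the second. The quasi-triangle inequality completes the proof.
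\end{proof}

\begin{rmk}
The two truncations in Theorem \ref{Thm=Decomposition} cannot in general be absorbed into $y''$. For $n=1$ and $L=\infty$ this would contradict \cite{Davies}. For $n=2$ and $L=1$, the proof above would give a uniform bound $\cS_2\times\cS_2\to\cS_1$ for all the $C^3$-functions of Theorem \ref{Thm=Main}, contrary to \cite{CLPST}; see the final remark of \cite{CSZ}.
\end{rmk}

\end{document}
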